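# Logarithmic State Space Collapse and Near-Optimal Scheduling for Large-Scale Parallel Server Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long-run average cost scheduling for networks with many job classes and many server pools in the Halfin–Whitt regime. The known asymptotically optimal policies rest on a Hamilton–Jacobi–Bellman equation with one variable per class. We show that logarithmically many variables are enough. For linear costs and bounded rates, some policy within $\varepsilon$ of optimal in the diffusion scale bases its decisions on $k=O(D+\log(1/\varepsilon))$ explicit linear functions of the state, where $D$ is the diameter of the tree of basic activities. This bound does not depend on the numbers of classes and pools. The policy is computed in time $e^{O(k^2)}$ times a factor nearly linear in the size of the network. For power costs, $k$ also contains the logarithm of that size. The guarantee is non-asymptotic, holds against all preemptive policies, allows nonbasic activities, and needs only one abandoning class. In particular, networks with $n$ servers, up to $n^{\chi}$ classes and pools, and diameter up to $\chi\log n$ are solved to accuracy $n^{-\chi}$ in quasi-polynomial time, for some $\chi>0$. For the limiting diffusion, we show that the order $\log(1/\varepsilon)$ cannot be improved.

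## 1. Introduction

In a parallel server network, jobs of several classes are served by several pools of servers, and a controller decides which jobs wait and which servers idle. Call centers with skill-based routing are the standard example. In the Halfin–Whitt regime [1] the number of servers $n$ is large, the load is critical, and queues and idleness are of order $\sqrt n$. We consider the problem of minimizing the long-run average cost on this scale.

Arapostathis and Pang [2] treated tree networks in which at least one class abandons. They proved that the optimal cost over eventually jointly work conserving policies converges to the value of an ergodic diffusion control problem. This removes the dependence on $n$, but it does not lower the dimension. The diffusion has one coordinate per class, so solving its Hamilton–Jacobi–Bellman (HJB) equation on a grid takes time exponential in the number of classes. In conventional heavy traffic the same networks collapse to a single workload [3]. In the Halfin–Whitt regime, exact reductions are known only for special service rates.

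Our main result, Theorem 3.1, shows that an approximate collapse takes place for general service rates, with an error that decays exponentially in the dimension retained. We construct a sequence of linear functions $W_0,W_1,\dots$ of the state, which we call *workloads*. For linear costs, the first $O(D+\log(1/\varepsilon))$ of them suffice for $\varepsilon$-optimal control. There are two consequences.

- For linear costs and bounded diameter, an $\varepsilon$-optimal policy is computed in time nearly linear in the size of the network (Corollary 3.1). This covers any number of classes sharing a fixed number of pools, and any number of pools serving a fixed number of classes.
- The number of classes may grow like a power of $n$, and the diameter like $\log n$. The problem is then solved in quasi-polynomial time with a polynomially small error (Corollary 3.2).

Theorem 3.2 shows that order $\log(1/\varepsilon)$ linear statistics are needed already for a single pool.

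The collapse comes from an exact identity. Under every policy, the drift of $W_l$ involves only $W_l$, $W_{l+1}$ and the control. The coefficients of $W_l$ decay geometrically in $l$, so this hierarchy can be cut off at a small cost. For a single pool, $W_0,\dots,W_k$ span the first $k+1$ moments of the service rate over the centered population.

Two further steps turn the identity into a policy. First, we normalize the workloads so that one class and one pool act only on $W_0$. They absorb all discrepancies, and the truncated dynamics become a contraction. Second, we give an allocation rule that realizes any bounded control of the reduced problem in the original network and keeps that network stable.

### 1.1. Literature review

Diffusion control problems for many-server scheduling were introduced by Harrison and Zeevi [4] and by Atar, Mandelbaum and Reiman [5]. Atar [6, 7] extended them to trees, and the ergodic criterion was developed in [8, 9, 2]. These works lead to an HJB equation whose dimension is the number of classes. Atar, Mandelbaum and Shaikhet [10] reduce the problem to one dimension when service rates depend only on the pool, and to a single-pool problem when they depend only on the class. State space collapse under particular policies is studied in [11, 12].

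Ata and Kaşıkaralar [13, 14] address the high-dimensional problem with neural networks and report good numerical results with 100 or more classes. Their derivation is formal and gives no bound on the error or on the running time. Like [14], we permit idling and nonbasic activities. General methods for convex multistage problems have complexity bounds that are exponential in the state dimension, the horizon, or the inverse accuracy; see [15, 16]. With a single pool one can also merge classes whose parameters are close, but this leaves a dimension that is a power of $1/\varepsilon$. We know of no earlier reduction to logarithmic dimension for these networks.

Several ingredients have earlier sources. The rational functions that generate our workloads correspond to the integral operators that Atar [6] used for estimates on trees. Truncating their expansions is a form of moment matching, a standard method for reducing linear systems [17]. Our allocation rule follows the leaf elimination of [9] and the leaf activity priority policy of Stolyar and Yudovina [18].

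### 1.2. Organization of the paper

Section 2 describes the model, and Section 3 states the control problem and the results. Section 4 derives the workload hierarchy. Section 5 solves the reduced problem, and Section 6 constructs the allocation rule. The lower and upper bounds are proved in Section 7. Section 8 shows that logarithmic dimension is necessary, and Section 9 concludes.

### 1.3. Notation

We write $|x|$ for the $\ell_1$ norm, $|x|_2$ for the Euclidean norm, $e$ for the vector of ones and $e_v$ for a coordinate vector. The positive and negative parts of $x$ are $x^\pm\ge0$. For a process $f$ and $p\ge1$, let

$$[\![f]\!]_p=\limsup_{t\to\infty}\Big(\frac1t\,\mathbb E\int_0^t|f(s)|^p\,ds\Big)^{1/p}.$$

This is a seminorm, and convolution with a probability density on $\mathbb R_+$ does not increase it. We omit $p$ when it equals the cost exponent $m$. A sequence indexed by $h\mathbb Z_+$ is identified with a step function.

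The letter $C$ denotes a constant that depends only on $m$ and on the rate bound $\kappa$ below. It may change from line to line. Running times count elementary operations on real numbers.

## 2. The Model

### 2.1. The network

Let $\mathcal I=\{1,\dots,I\}$ be the set of classes, $\mathcal J$ the set of pools, and $\mathcal E\subset\mathcal I\times\mathcal J$ the set of activities. Put $d=|\mathcal E|$. We write $a\ni v$ if activity $a$ is incident to the class or pool $v$. Pool $j$ has $N_j$ servers, and $n=\sum_jN_j$.

Class $i$ has Poisson arrivals of rate $\lambda_i$, and each of its waiting jobs abandons at rate $\gamma_i\ge0$. Activity $a$ has exponential service rate $\mu_a$. The populations $X_i$, queues $Q_i$, idle servers $Y_j$ and jobs in service $Z_a$ are nonnegative integers satisfying

$$X_i=Q_i+\sum_{a\ni i}Z_a,\qquad N_j=Y_j+\sum_{a\ni j}Z_a .\tag{2.1}$$

An *admissible policy* is a process $Z$, progressively measurable for some filtration $(\mathcal F_t)$, such that (2.1) holds with $X_i=X_i(0)+A_i-L_i$. Here $X(0)$ is deterministic, and $A_i,L_i$ are counting processes without common jumps, with respective intensities

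$$\lambda_i\qquad\text{and}\qquad\delta_i=\sum_{a\ni i}\mu_aZ_a+\gamma_iQ_i .$$

Preemption and idling are allowed, so the policies of [2] are included.

**Assumption 2.1.** For some $\kappa\ge1$ we have $\kappa^{-1}\le\mu_a\le\kappa$ and $\gamma_i\le\kappa$ for all $a$ and $i$. Some class $i_0$ has $\gamma_{i_0}\ge\kappa^{-1}$.

### 2.2. The diffusion-scaled processes

We are given a nominal allocation $z^*\in\mathbb R_+^{\mathcal E}$ with $\sum_{a\ni j}z_a^*=N_j$ for every pool. The activities with $z^*_a>0$ are *basic*. We assume that they form a spanning tree of $\mathcal I\cup\mathcal J$, with diameter $D$. The set of nonbasic activities is denoted by $\mathcal E_0$. Define

$$\ell_i=\frac1{\sqrt n}\Big(\lambda_i-\sum_{a\ni i}\mu_az_a^*\Big),\qquad \nu=\frac1n\min_{a\notin\mathcal E_0}z^*_a .$$

There are at most $1/\nu$ basic activities, so $d\le\nu^{-2}$. Along a Halfin–Whitt sequence with complete resource pooling, $D$ is fixed while $|\ell|$ and $1/\nu$ stay bounded. Our results concern a single network and need no such sequence.

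Set

$$\hat X_i=\frac{X_i-\sum_{a\ni i}z^*_a}{\sqrt n},\qquad\hat Z=\frac{Z-z^*}{\sqrt n},\qquad\hat Q=\frac Q{\sqrt n},\qquad\hat Y=\frac Y{\sqrt n}.$$

Then

$$\sum_{a\ni i}\hat Z_a=\hat X_i-\hat Q_i,\qquad\sum_{a\ni j}\hat Z_a=-\hat Y_j,\tag{2.2}$$

$$d\hat X_i=\Big(\ell_i-\sum_{a\ni i}\mu_a\hat Z_a-\gamma_i\hat Q_i\Big)dt+d\mathcal M_i .\tag{2.3}$$

The martingales $\mathcal M_i$ have no common jumps. Their jumps have size $n^{-1/2}$, and $d\langle\mathcal M_i\rangle=n^{-1}(\lambda_i+\delta_i)\,dt$.

## 3. The Ergodic Control Problem

### 3.1. The cost criterion

Let $\mathcal S=\mathcal I\cup\mathcal J\cup\mathcal E_0$, a disjoint union. The control process is

$$U=\big(\hat Q,\hat Y,(\hat Z_a)_{a\in\mathcal E_0}\big)\in\mathbb R_+^{\mathcal S}.$$

Let $\mathsf s\in\mathbb R^{\mathcal S}$ equal $1$ on $\mathcal I$, $-1$ on $\mathcal J$ and $0$ on $\mathcal E_0$. By (2.2),

$$\mathsf s\cdot U=e\cdot\hat X.\tag{3.1}$$

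Fix $m\ge1$ and weights $c_v\in[0,1]$, and put $|u|_c=(\sum_vc_v|u_v|^m)^{1/m}$. Note that $|u|_c\le|u|$. The cost of a policy and the optimal value are

$$J(Z)=\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^t|U(s)|_c^m\,ds,\qquad V=\inf_ZJ(Z).$$

When $\mathcal E_0=\emptyset$, this is the criterion of problem (P1) in [2]. A policy is *$\varepsilon$-optimal* if $J(Z)\le V+\varepsilon$.

### 3.2. Workloads and workload policies

Put $p_a=1-\mu_a/\kappa$. Attach a rational function $\omega_v(\zeta)=\sum_{l\ge0}\omega_{v,l}\zeta^l$ to each class and each pool by

$$\omega_{i_0}=1,\qquad\omega_j(\zeta)=(1-p_a\zeta)\,\omega_i(\zeta)\quad\text{for every basic }a=(i,j).\tag{3.2}$$

The *workloads* are

$$W_l=\sum_{i\in\mathcal I}\omega_{i,l}\hat X_i,\qquad l\ge0 .$$

In particular, $W_0=e\cdot\hat X$. Let $\rho=(1+\frac1{2\kappa^2})^{1/2}$, and fix $\Gamma\ge1$ such that

$$|\omega_{v,l}|\le\Gamma\rho^{-2l}\qquad\text{for all }v\text{ and }l.\tag{3.3}$$

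For $|\zeta|\le\rho^2$ we have $\frac1{2\kappa^2}\le|1-p_a\zeta|\le2$. By Cauchy's estimate, **one can always take $\Gamma=(2\kappa^2)^D$.**

Smaller values are often available. If the rates depend only on the class, $\Gamma=4\kappa^2$ works for every diameter. If they depend only on the pool, then $W_l=0$ for $l\ge1$, in agreement with [10].

Fix a pool $j_0$ such that $(i_0,j_0)$ is basic, and write $\mu_0=\mu_{(i_0,j_0)}$ and $\gamma_0=\gamma_{i_0}$. For $x\in\mathbb R$ and $u\in\mathbb R_+^{\mathcal S}$, define

$$\mathcal C(x,u)=u+(x-\mathsf s\cdot u)^+e_{i_0}+(x-\mathsf s\cdot u)^-e_{j_0}.\tag{3.4}$$

Thus $\mathcal C$ adjusts a *request* $u$ so that (3.1) holds. Any remaining surplus waits in queue $i_0$, and any remaining deficit appears as idleness in pool $j_0$.

**Definition 3.1.** A *workload policy* is specified by an integer $k$, a period $h>0$, and a bounded map $\mathbf u:\mathbb R^{k+1}\to\mathbb R_+^{\mathcal S}$. At each time in $h\mathbb Z_+$ it selects the request $u=\mathbf u(W_0,\dots,W_k)$. Until the next such time, it allocates servers by the rule of Section 6. That rule keeps $U=\mathcal C(W_0,u)$, apart from rounding and rare saturation.

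### 3.3. Main results

**Theorem 3.1.** *Let Assumption 2.1 hold, and let $\varepsilon\in(0,\frac12]$ be small enough that*

$$|\ell|\le1/\varepsilon,\qquad|u|_c\ge\varepsilon|u|\quad\text{for all }u.\tag{3.5}$$

*Put $M=\Gamma/\varepsilon$. There is a constant $C=C(\kappa,m)$ with the following property. A deterministic algorithm using at most*

$$d\log(2d)\,\exp(C\log^2M)$$

*operations computes a number $\hat\varrho$ and a workload policy $Z^\varepsilon$ with $k\le C\log M$. If $n\ge(Me^D/\nu)^C$, then:*

*(i) (lower bound) every admissible policy satisfies $J(Z)\ge\hat\varrho-\varepsilon/2$;*

*(ii) (upper bound) $J(Z^\varepsilon)\le\hat\varrho+\varepsilon/2$.*

*Running the policy takes $O(kd)$ operations per event or review.*

When all weights are positive, (3.5) can always be arranged by decreasing $\varepsilon$. For weights bounded below, the theorem gives $k=O(D+\log(1/\varepsilon))$ if $m=1$, and $k=O(D+\log(d/\varepsilon))$ for every $m$. For linear costs, idleness need not be penalized at all.

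**Corollary 3.1 (linear costs).** *Let Assumption 2.1 hold, with $m=1$, $\varepsilon\le\frac12$, $|\ell|\le1/\varepsilon$ and $c_i\ge\varepsilon$ for all classes. Suppose that each nonbasic activity $a=(i,j)$ has either weight $c_a\ge\varepsilon$ or reduced cost $\kappa\omega_j(1)-\mu_a\omega_i(1)\ge\varepsilon$. Then the conclusions of Theorem 3.1 hold with $M=e^D/\varepsilon$.*

**Corollary 3.2 (growing networks).** *There is $\chi=\chi(\kappa,m)>0$ such that the following holds for all large $n$. Let Assumption 2.1 hold, and suppose that*

$$D\le\chi\log n,\qquad|\ell|\le n^\chi,\qquad\nu\ge n^{-\chi},\qquad\min_vc_v\ge n^{-\chi}.$$

*Then an $n^{-\chi}$-optimal workload policy with $k=O(\log n)$ can be computed in $n^{O(\log n)}$ operations.*

For the converse, consider one pool and $I$ classes with equal nominal shares. Take $m=2$, unit weights, $i_0=1$, and

$$\mu_i=2+i/I,\qquad\gamma_i=\mu_i-1,\qquad\ell_i=2^I\mu_i .$$

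Write $\mu=\operatorname{diag}(\mu_i)$ and $\sigma=\operatorname{diag}(\sqrt{2\mu_i/I})$. The limiting diffusion is

$$dX=(\ell-\mu X+Q)\,dt+\sigma\,dB,\qquad Q\ge0,\qquad Y=e\cdot Q-e\cdot X\ge0,\tag{3.6}$$

where $B$ is a standard Brownian motion and $X(0)$ is deterministic. Let $\varrho_*$ be the infimum of the long-run average of $|Q|_2^2+Y^2$ over nonanticipative controls.

We say that a control *uses $k$ statistics* if

$$(Q,Y)(t)=\mathcal C\big(e\cdot X(t),\,f(HX([t]))\big)$$

for a linear map $H:\mathbb R^I\to\mathbb R^k$ and a Borel map $f$. Here either $[t]=h\lfloor t/h\rfloor$ for some $h>0$, or $[t]=t$, which we call the case $h=0$.

**Theorem 3.2.** *There is an absolute constant $C$ such that, for all large $I$, every control of (3.6) using at most $I-3$ statistics has cost at least $\varrho_*+C^{-I}$.*

This example has $\kappa=3$ and $D=2$, and it satisfies (3.5) with $\varepsilon=C^{-I}$. Thus order $\log(1/\varepsilon)$ statistics are needed, however they are chosen.

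## 4. The Workload Hierarchy

In Sections 4–7 we assume the hypotheses of Theorem 3.1 and use the parameters

$$\Lambda=M^{C_0},\quad T=\lceil\Lambda^{2m}\rceil,\quad h=T^{-2},\quad K=T/h,\quad k=\Big\lceil\frac{\log(1/h)}{\log\rho}\Big\rceil,\quad\Pi=\frac{\Lambda e^D}\nu.\tag{4.1}$$

The large constant $C_0$ is chosen last, and the constants $C$ in the proofs do not depend on it. We assume $n\ge\Pi^C$ with $C$ sufficiently large. In particular, $\sum_i\lambda_i/n\le\kappa+1$.

### 4.1. Exact dynamics

Let $\beta_l=\sum_i\omega_{i,l}\ell_i$. Define $b_l\in\mathbb R^{\mathcal S}$ by

$$b_{l,i}=\kappa(\omega_{i,l}-\omega_{i,l+1})-\gamma_i\omega_{i,l},\qquad b_{l,j}=\kappa\omega_{j,l+1},$$

$$b_{l,a}=\kappa(\omega_{i,l}-\omega_{i,l+1}+\omega_{j,l+1})-\mu_a\omega_{i,l}\qquad\text{for }a=(i,j).$$

**Lemma 4.1.** *Under every admissible policy,*

$$dW_l=\big[\kappa(W_{l+1}-W_l)+\beta_l+b_l\cdot U\big]dt+\sum_i\omega_{i,l}\,d\mathcal M_i .\tag{4.2}$$

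*Moreover, $|\beta_l|$ and $|b_{l,v}|$ are at most $M^C\rho^{-2l}$, and*

$$b_{l,i_0}=(\kappa-\gamma_0)\mathbf 1_{\{l=0\}},\qquad b_{l,j_0}=(\mu_0-\kappa)\mathbf 1_{\{l=0\}}.\tag{4.3}$$

*Proof.* Comparing coefficients in (3.2) shows that the expression defining $b_{l,a}$ vanishes when $a$ is basic. For every activity $a=(i,j)$,

$$-\mu_a\omega_{i,l}=\kappa(\omega_{i,l+1}-\omega_{i,l})-\kappa\omega_{j,l+1}+b_{l,a}.$$

Multiply by $\hat Z_a$, sum over $a$, and use (2.2) and (2.3). This gives (4.2). The bounds follow from (3.3) and (3.5). Finally, (4.3) holds because $\omega_{i_0}=1$ and $\omega_{j_0}=1-(1-\mu_0/\kappa)\zeta$. ∎

### 4.2. Moment bounds

We use Burkholder's inequality [19] in the following form. If $\mathcal N$ is a martingale starting at zero, with jumps bounded by $\eta$, then

$$\big\|\sup_{s\le t}|\mathcal N(s)|\big\|_{L^m}\le C\big(\|\langle\mathcal N\rangle_t^{1/2}\|_{L^m}+\eta\big).\tag{4.4}$$

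For the rest of this section, fix a policy for which $\Theta=1+[\![U]\!]$ is finite.

**Lemma 4.2.** *We have $[\![W_l]\!]\le M^C\rho^{-2l}\Theta$ for every $l$, and $[\![\hat Z]\!]\le\Pi^C\Theta$.*

*Proof.* Let $\mathcal N=\sum_i\xi_i\mathcal M_i$, where $|\xi_i|\le1$. Then

$$d\langle\mathcal N\rangle\le\frac1n\sum_i(\lambda_i+\delta_i)\,dt\le C(1+|U|)\,dt.\tag{4.5}$$

By (4.4) and the inequality $\sqrt x\le1+x$,

$$\Big[\!\!\Big[\int_0^te^{-\vartheta(t-s)}d\mathcal N(s)\Big]\!\!\Big]\le C\Theta\qquad\text{for }\vartheta\ge1/\kappa.\tag{4.6}$$

Variation of constants in (4.2) now gives

$$[\![W_l]\!]\le[\![W_{l+1}]\!]+M^C\rho^{-2l}\Theta.$$

Since $\hat Z$ is bounded, $[\![\hat X]\!]$ is finite. Hence $[\![W_l]\!]\to0$ by (3.3). Summing over $l$ proves the first bound.

For the second bound, root the tree at $j_0$. Let $a$ join a class $i$ to its parent. Eliminate $\hat Z_a$ from (2.3) by (2.2). The drift becomes $\ell_i-\mu_a\hat X_i$ plus a combination of $\hat Q_i$ and the other $\hat Z_{a'}$, $a'\ni i$, with coefficients at most $\kappa$ in absolute value. By (4.6),

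$$[\![\hat Z_a]\!]\le C\Big(M\Theta+\sum_{a'}[\![\hat Z_{a'}]\!]\Big),$$

where $a'$ runs over the basic edges immediately below $a$. By (2.2), the same holds if $a$ joins a pool to its parent. Induction from the leaves gives $[\![\hat Z_a]\!]\le dC^DM\Theta$. ∎

### 4.3. Truncation

From now on, $W=(W_0,\dots,W_k)$ and $\beta=(\beta_0,\dots,\beta_k)$. On $\mathbb R^{k+1}$ we use the norm

$$\|w\|=\sum_{l=0}^k\rho^l|w_l|,$$

also inside $[\![\cdot]\!]$. Define the matrices

$$(\mathsf Aw)_l=\kappa(w_{l+1}-w_l),\qquad(\mathsf Bu)_l=b_l\cdot u,\qquad\Sigma_{ll'}=\sum_i\frac{2\lambda_i}n\,\omega_{i,l}\omega_{i,l'},$$

with the convention $w_{k+1}=0$. Let $G$ be a centered Gaussian vector with covariance $\Sigma$. Uniformly in $k$,

$$\|\mathsf Aw\|\le2\kappa\|w\|,\quad\|\mathsf Bu\|\le M^C|u|,\quad\|\beta\|\le M^C,\quad\mathbb E\|G\|^{2m}\le M^C.\tag{4.7}$$

For $t\in h\mathbb Z_+$, let $\bar U(t)$ be the average of $U$ over $[t,t+h]$, and put

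$$\operatorname{osc}(t)=\sup_{t\le s\le t+h}\|W(s)-W(t)\|.$$

**Proposition 4.1.** *On an extension of the probability space, for $t\in h\mathbb Z_+$,*

$$W(t+h)=W(t)+h\big(\mathsf AW(t)+\beta+\mathsf B\bar U(t)\big)+\sqrt h\,G(t)+hE(t).\tag{4.8}$$

*Here $G(t)$ is a copy of $G$ independent of $\mathcal F_t$, and*

$$[\![\operatorname{osc}]\!]+[\![E]\!]\le M^C\sqrt h\,\Theta.$$

*Also $[\![W]\!]\le M^C\Theta$, both in continuous time and along $h\mathbb Z_+$.*

*Proof.* The bounds on $\operatorname{osc}$ and $W$ follow from (4.2), Lemma 4.2, (4.4) and (4.5), since $1/n\le h$.

Integrate (4.2) over one period. The error $E$ has three parts. Freezing $\mathsf AW$ contributes at most $2\kappa\operatorname{osc}$. Dropping $W_{k+1}$ contributes at most

$$\kappa\rho^k[\![W_{k+1}]\!]\le M^C\rho^{-k}\Theta\le M^Ch\Theta.$$

The third part comes from replacing the martingale increment by a Gaussian vector.

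To estimate it, take a predictable version of $\delta_i$. Keep each class-$i$ departure with probability $\min(1,\lambda_i/\delta_i)$, and add artificial points at rate $(\lambda_i-\delta_i)^+$. The resulting process $L_i'$ has intensity $\lambda_i$. By Watanabe's theorem [20], the $A_i$ and $L_i'$ are independent Poisson processes whose increments after time $t$ are independent of $\mathcal F_t$.

The martingale $\mathcal M_i-(A_i-L_i')/\sqrt n$ has predictable variation with density

$$|\delta_i-\lambda_i|/n\le n^{-1/2}\big(|\ell|+\kappa|\hat Z|+\kappa|U|\big).$$

By (4.4) and Lemma 4.2, its sequence of increments has seminorm at most $\Pi^Cn^{-1/4}\Theta$.

A Poisson variable of mean $x$ can be coupled with a normal variable of mean and variance $x$, with $L^m$ error at most $C(1+x)^{1/4}$. This is a weak consequence of [21]. Apply it independently to the increments of $A_i$ and $L_i'$. The increment of $(A_i-L_i')/\sqrt n$ is then within $Cn^{-1/4}$ in $L^m$ of $\sqrt{2\lambda_ih/n}\,g_i$, where $g$ is a standard normal vector independent of $\mathcal F_t$.

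Set $G_l(t)=\sum_i\omega_{i,l}\sqrt{2\lambda_i/n}\,g_i$. The third part of $E$ has seminorm at most $\Pi^Ch^{-1}n^{-1/4}\Theta\le\sqrt h\,\Theta$. ∎

## 5. The Reduced Control Problem

### 5.1. Contraction

The reduced problem has state $w\in\mathbb R^{k+1}$ and control $u\in\mathbb R_+^{\mathcal S}$. One step costs $h|\mathcal C(w_0,u)|_c^m$ and leads to the state $\Psi(w,u)+\sqrt h\,G$, where

$$\Psi(w,u)=w+h\big(\mathsf Aw+\beta+\mathsf B\,\mathcal C(w_0,u)\big).$$

From (3.4),

$$|\mathcal C(x,u)-\mathcal C(x',u')|\le|x-x'|+2|u-u'|.\tag{5.1}$$

**Lemma 5.1.** *With $\alpha=\min\{1/\kappa,\ \kappa(1-1/\rho)\}$,*

$$\|\Psi(w,u)-\Psi(w',u')\|\le(1-\alpha h)\|w-w'\|+M^Ch|u-u'|.$$

*Proof.* The dependence on $u$ follows from (4.7) and (5.1). So let $u=u'$, and put $y=w-w'$.

By (4.3), $w_0$ affects only $\Psi_0$, and it does so with slope $1-h\gamma_0$ or $1-h\mu_0$. The difference in coordinate $0$ is therefore at most $(1-h/\kappa)|y_0|+\kappa h|y_1|$. In coordinate $l\ge1$ it is at most $(1-\kappa h)|y_l|+\kappa h|y_{l+1}|$. Multiply by $\rho^l$ and add. ∎

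### 5.2. An average cost inequality

For $R\in(0,\infty]$, define the Bellman operator

$$\mathcal T_R\phi(w)=\min_{u\ge0,\ |u|\le R}\Big\{h|\mathcal C(w_0,u)|_c^m+\mathbb E\,\phi\big(\Psi(w,u)+\sqrt h\,G\big)\Big\}.$$

Let $f_0^R(w)=\Lambda\|w\|$, and define $f^R_\tau\ge0$ by $(f_{\tau+1}^R)^m=\mathcal T_R[(f_\tau^R)^m]$. The expression being minimized is continuous and coercive in $u$, so measurable minimizers exist.

**Lemma 5.2.**

*(a) For every $R$ and $\tau\le K$, the function $f^R_\tau$ is $2\Lambda$-Lipschitz and $f_\tau^R(0)\le M^C\Lambda^2$. The function $f_K^R$ is $C_1$-Lipschitz for some $C_1=C_1(\kappa,m)$.*

*(b) If $R=\Lambda^C$ with $C$ large enough, then $f^R_K(0)\le f_K^\infty(0)+1$.*

*Proof.* (a) Let $\mathrm{Lip}_\tau$ be the Lipschitz constant of $f^R_\tau$. Minkowski's inequality, (5.1) and Lemma 5.1 give

$$\mathrm{Lip}_{\tau+1}^m\le h+(1-\alpha h)\mathrm{Lip}_\tau^m.$$

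Hence $\mathrm{Lip}_\tau^m\le\alpha^{-1}+e^{-\alpha\tau h}\Lambda^m$. This proves both Lipschitz bounds.

Run the chain $w_\tau$ from $0$ with $u=0$. Compare it with the Gaussian sequence $o_{\tau+1}=(1-h)o_\tau+\sqrt h\,G_\tau$, $o_0=0$, which satisfies $\mathbb E\|o_\tau\|^m\le M^C$. By Lemma 5.1,

$$\|w_{\tau+1}-o_{\tau+1}\|\le(1-\alpha h)\|w_\tau-o_\tau\|+hM^C(1+\|o_\tau\|).$$

Thus $\mathbb E\|w_\tau\|^m\le M^C$, and $f_\tau^R(0)\le M^C(T^{1/m}+\Lambda)$.

(b) Run an optimal policy for the $K$-step problem with $R=\infty$, starting at $0$. Let $\Xi_\tau^m$ be the cost of its first $\tau$ steps plus $f_{K-\tau}^\infty(w_\tau)^m$.

Given the past, $\Xi_{\tau+1}$ is a $2\Lambda$-Lipschitz function of the next noise $G_\tau$, and its conditional $L^m$ norm equals $\Xi_\tau$. Therefore

$$\Xi_{\tau+1}\le\Xi_\tau+2\Lambda\big(\|G_\tau\|+\mathbb E\|G\|\big).$$

It follows that $\|\Xi_K\|_{L^{2m}}\le\Lambda^C$. By (3.5), every control used satisfies $|u_\tau|\le Mh^{-1/m}\Xi_K$.

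Now replace $u_\tau$ by $0$ whenever $|u_\tau|>R$, and leave the other controls unchanged. The new controls are nonanticipative, and they differ from the old ones by at most $\Lambda^C\Xi_K^2/R$. By (5.1) and Lemma 5.1, the $m$th root of the expected total cost changes by at most $\Lambda^C/R$. ∎

Fix $R$ as in (b), write $f_\tau=f_\tau^R$, and set

$$\varrho=\frac1T\Big(1+\frac{2C_1}\Lambda\Big)^mf_K(0)^m,\qquad\psi=\min_{1\le\tau\le K}\big(f_\tau^m-\tau h\varrho\big).$$

**Proposition 5.1.** *We have $\varrho\le M^C$ and $\mathcal T_R\psi\le\psi+h\varrho$. The function $\psi$ is bounded below, and*

$$|\psi(w)-\psi(w')|\le M^C\Lambda^{2m-1}\big(1+\|w\|+\|w'\|\big)^{m-1}\|w-w'\|.\tag{5.2}$$

*Proof.* The bounds on $\varrho$ and $\psi$ follow from Lemma 5.2(a).

If $\Lambda\|w\|\le2f_K(0)$, then $f_K(w)^m\le T\varrho$. Otherwise, $f_K(w)\le(\Lambda/2+C_1)\|w\|\le f_0(w)$. In both cases $f_K^m-T\varrho\le f_0^m$. Consequently

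$$\psi\le f_{\tau-1}^m-(\tau-1)h\varrho\qquad\text{for }1\le\tau\le K.$$

Apply $\mathcal T_R$ to both sides and minimize over $\tau$. ∎

### 5.3. The algorithm

Write

$$\mathcal H(w,u)=h|\mathcal C(w_0,u)|_c^m+\mathbb E\,\psi\big(\Psi(w,u)+\sqrt h\,G\big).$$

**Proposition 5.2.** *In $d\log(2d)\exp(C\log^2\Lambda)$ operations, one can compute $\varrho$ to within $1/\Lambda$, together with a lookup table $\mathbf u$ such that $|\mathbf u|\le R$ and*

$$\mathcal H(w,\mathbf u(w))\le\psi(w)+h\varrho+\frac h\Lambda\big(1+\|w\|^m\big)\qquad\text{for all }w.\tag{5.3}$$

*Proof.* For $|u|,|u'|\le R$, the preceding estimates give

$$|\mathcal H(w,u)-\mathcal H(w',u')|\le\Lambda^C\big(1+\|w\|+\|w'\|\big)^{m-1}\big(\|w-w'\|+|u-u'|\big).$$

By Proposition 5.1, there is $R_1=\Lambda^C$ such that $\mathbf u(w)=0$ satisfies (5.3) whenever $\|w\|>R_1$. For $\|w\|\le R_1$, it suffices to minimize $\mathcal H(w,\cdot)$ to within $h/\Lambda$. Let $\delta$ be a sufficiently large negative power of $\Lambda$. We discretize the controls, the noise and the state.

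*Controls.* Let $\Phi u=(\mathsf Bu,\ \mathsf s\cdot u,\ u_{i_0},\ u_{j_0})\in\mathbb R^{k+4}$. Extend $\|\cdot\|$ to this space by adding the absolute values of the last three entries. Let $u^\circ$ be $u$ with the coordinates $i_0,j_0$ set to zero.

Take a $(\delta^2/R)$-net, with at most $\delta^{-Ck}$ points, of a ball containing $\{\Phi u:|u|\le R\}$. For each net point $y$, minimize

$$|u^\circ|_c+\frac R\delta\,\|\Phi u-y\|$$

to within $\delta$ over $\{u\ge0,\ |u|\le R\}$. This function is convex and $\delta^{-C}$-Lipschitz in $\ell_1$. Entropic mirror descent [22] therefore needs $\delta^{-C}\log(2d)$ iterations, each taking $O(kd)$ operations. Let $\mathcal U$ be the set of outputs.

Given any feasible $u$, choose the net point nearest to $\Phi u$. Its output $u'\in\mathcal U$ satisfies $|u'^\circ|_c\le|u^\circ|_c+2\delta$ and $\|\Phi u'-\Phi u\|\le4\delta$. Hence, for all $w$,

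$$\|\Psi(w,u')-\Psi(w,u)\|\le C\delta,\qquad|\mathcal C(w_0,u')|_c\le|\mathcal C(w_0,u)|_c+C\delta.$$

*Noise.* Write $G$ as a Cholesky factor of $\Sigma$ applied to $k+1$ standard normal variables. Replace each of them by a standardized binomial variable with $\delta^{-C}$ trials. By [21], the resulting vector $G'$ can be coupled with $G$ to within $\delta$ in $L^m$. It takes at most $\delta^{-Ck}$ values, and $\|G'\|\le\delta^{-C}$.

*State.* By Lemma 5.1, a ball of radius $\delta^{-C}\ge R_1$ is invariant under all the maps $w\mapsto\Psi(w,u)+\sqrt h\,G'$ with $|u|\le R$. Round coordinate $l$ toward zero to a multiple of $\delta\rho^{-l}/(k+1)$. This preserves the ball, moves points by at most $\delta$, and leaves at most $\delta^{-Ck}$ states.

Now perform $K$ steps of value iteration in the resulting finite model. The map $f\mapsto(\mathcal T_R[f^m])^{1/m}$ and its finite counterpart are nonexpansive in the supremum norm. The exact $f_\tau$ are $2\Lambda$-Lipschitz, so each step adds an error of at most $C\Lambda\delta$. All the $f_\tau$ are thus computed on the grid to within $\Lambda^C\delta$.

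We then obtain $\varrho$ to within $\Lambda^C\delta$. The same accuracy holds for $\mathcal H(w,u)$, for $u\in\mathcal U$ and grid points with $\|w\|\le R_1$. For $\|w\|\le R_1$, let $\mathbf u(w)$ be the computed minimizer at the rounded state. Its excess over $\mathcal T_R\psi(w)$ is at most $\Lambda^C\delta\le h/\Lambda$.

The total work is $d\log(2d)\,\delta^{-Ck}$, and $k\le C\log\Lambda$. ∎

## 6. A Stabilizing Allocation Rule

We now realize a request $u$ with $|u|\le R$ in the original network. We may assume that $R$ is large and that $R\ge|\ell|$.

Root the tree at the class $i_0$. For $v\ne i_0$, let $a(v)$ be the edge from $v$ to its parent. Write $v'\prec v$ if $v'$ is a child of $v$. Define thresholds from the leaves upward by

$$\theta=\frac{\nu\sqrt n}{4d\,(8\kappa^2)^{D+1}},\qquad\theta_v=8\kappa^2\Big(\theta+\sum_{v'\prec v}\theta_{v'}\Big).$$

Then $\theta_v\le\nu\sqrt n/2$. Our assumption on $n$ ensures that $\theta\ge3R$ and $d\le\sqrt n$.

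**Definition 6.1.** Given the state $X$ and the request $u$, the allocation is computed as follows.

1. Put $z_a=u_a$ for $a\in\mathcal E_0$.
2. Proceed from the leaves upward. At a pool $j$, put
$$z_{a(j)}=-u_j-\sum_{a\ni j,\ a\ne a(j)}z_a.$$
At a class $i\ne i_0$, put
$$r_i=\hat X_i-u_i-\sum_{a\ni i,\ a\ne a(i)}z_a,$$
and let $z_{a(i)}$ be the projection of $r_i$ onto $[-\theta_i,\theta_i]$.
3. Put $r_{i_0}=\hat X_{i_0}-u_{i_0}-\sum_{a\ni i_0}z_a$. Lower $z_{(i_0,j_0)}$ by $\min(r_{i_0}^-,\theta_{i_0})$.
4. Form $z^*+\sqrt n\,z$. If the total allocated to a class exceeds its population, scale its allocations down proportionally to fit. Round all allocations down to obtain $Z$.

The rule takes $O(d)$ operations.

**Proposition 6.1.** *For any adapted, piecewise constant request process with $|u(t)|\le R$, this rule defines an admissible policy with $[\![U]\!]<\infty$ and*

$$[\![U-\mathcal C(W_0,u)]\!]\le\Pi^Cn^{-1/2}\le\sqrt h.$$

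*Proof.* *Feasibility.* Using the values from step 2, let

$$\eta_v=3R+\sum_{v'\prec v}|z_{a(v')}|.$$

Induction from the leaves gives $|z_{a(v)}|\le\theta_v$ and $\eta_v\le\theta_v/(8\kappa^2)$. After step 3, every basic activity has $|z_a|\le\nu\sqrt n$, so the allocations are nonnegative. Steps 2 and 3 respect the pool capacities, and step 4 enforces the class constraints.

*Moment bounds.* Fix a class $i$. Write $x=\hat X_i$, and let $F$ be the drift in (2.3). Note that $|r_i-x|\le\eta_i$.

If $r_i\ge0$, no scaling occurs in step 4. An amount of at least $\min(r_i,\theta_i)$ is placed on $a(i)$ when $i\neq i_0$, and in the abandoning queue when $i=i_0$. If $r_i<0$, one allocation is lowered by $\min(|r_i|,\theta_i)$. In that case step 4 can only reduce service, and $\hat Q_i\le u_i+1$. In both cases,

$$\operatorname{sgn}(r_i)\,F\le\kappa\eta_i-\kappa^{-1}\min(|r_i|,\theta_i).$$

It follows that

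$$\operatorname{sgn}(x)\,F\le-\frac{\min(|x|,\theta_i)}{2\kappa}\qquad\text{if }|x|\ge4\kappa^2\eta_i.\tag{6.1}$$

If instead $|x|<4\kappa^2\eta_i$, then $|x|$ and $|r_i|$ are at most $\theta_i$, and $|F|\le C\eta_i$.

Let $p=2m$ and $\phi(x)=|x|^p+|x|^{p+1}/\theta_i$. Since $(\lambda_i+\delta_i)/n\le C+|F|$, Taylor's formula bounds the drift of $\phi(\hat X_i)$ by

$$\phi'(x)F+C(1+|x|)^{p-2}\big(1+|x|/\theta_i\big)(1+|F|).$$

In the region (6.1), $|x|$ and $|F|$ are both at least $R$, so the negative first term dominates. We also have $(1+|x|/\theta_i)\min(|x|,\theta_i)\ge|x|$. Combining the two regions, the drift of $\phi(\hat X_i)$ is at most $-|x|^p/C+C\eta_i^p$.

Dynkin's formula applies because $X_i(t)\le X_i(0)+A_i(t)$. It gives

$$[\![\hat X_i]\!]_p\le C[\![\eta_i]\!]_p.$$

Moreover, $|z_{a(i)}|\le|\hat X_i|+\eta_i$ for classes and $|z_{a(j)}|\le\eta_j$ for pools. Induction from the leaves yields

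$$[\![\hat X_i]\!]_{2m}+[\![r_i]\!]_{2m}\le dC^DR\le\Pi^C.\tag{6.2}$$

*The error.* Suppose first that $|r_i|\le\theta_i$ for every class. Before rounding, the rule then produces

$$U=u+r_{i_0}^+e_{i_0}+r_{i_0}^-e_{j_0}.$$

In general, the projections, scaling and rounding change this vector by at most

$$C\sum_i(|r_i|-\theta_i)^++\frac{Cd}{\sqrt n}.$$

By (3.1), the same expression bounds $|r_{i_0}-(W_0-\mathsf s\cdot u)|$. Hence

$$|U-\mathcal C(W_0,u)|\le\frac C\theta\sum_ir_i^2+\frac{Cd}{\sqrt n}.$$

The proposition now follows from (6.2). ∎

## 7. Proofs of Near-Optimality

### 7.1. Proof of Theorem 3.1

Let $Z^\varepsilon$ be the workload policy given by (4.1) and Proposition 5.2, and let $\hat\varrho$ be the computed approximation of $\varrho$. We prove that

$$J(Z)\ge\varrho-M^C/\Lambda\quad\text{for every }Z,\qquad J(Z^\varepsilon)\le\varrho+M^C/\Lambda.\tag{7.1}$$

The theorem follows on choosing $C_0$ so that $(1+M^C)/\Lambda\le\varepsilon/2$.

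*Proof of the lower bound.* We may assume that $J=J(Z)\le\varrho\le M^C$. Then $\Theta\le M^C$ by (3.5).

We feed the reduced problem with the average control of the preceding period. For $t\in h\mathbb N$, put

$$u(t)=\bar U(t-h),\qquad\widetilde W(t)=W(t)-h\mathsf Bu(t).$$

Both are $\mathcal F_t$-measurable. By (3.1), $\mathsf s\cdot u(t)$ is the average of $W_0$ over $[t-h,t]$. Therefore

$$|\mathcal C(\widetilde W_0(t),u(t))-u(t)|\le2\operatorname{osc}(t-h)+M^Ch|u(t)|.$$

Proposition 4.1 now gives

$$\widetilde W(t+h)=\Psi(\widetilde W(t),u(t))+\sqrt h\,G(t)+hE'(t),\qquad[\![E']\!]\le M^C\sqrt h.$$

Together with Jensen's inequality, it also gives

$$[\![\,|\mathcal C(\widetilde W_0,u)|_c\,]\!]\le\bar v:=J^{1/m}+M^C\sqrt h.$$

Let $a_\tau=[\![f_\tau^\infty(\widetilde W)]\!]$. Use $u(t)$ as a candidate in the minimization that defines $f_{\tau+1}^\infty(\widetilde W(t))$. Since $G(t)$ is independent of $\mathcal F_t$, Lemma 5.2(a) yields

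$$a_{\tau+1}^m\le h\bar v^m+\big(a_\tau+2\Lambda h[\![E']\!]\big)^m.$$

Recall that $T\sqrt h=1$. By induction and Minkowski's inequality,

$$a_K\le T^{1/m}\bar v+a_0+2\Lambda T[\![E']\!]\le(TJ)^{1/m}+M^C\Lambda.$$

Lemma 5.2 also gives

$$f_K(0)\le f_K^\infty(0)+1\le a_K+C_1[\![\widetilde W]\!]+1.$$

Divide by $T^{1/m}\ge\Lambda^2$. We obtain $\varrho^{1/m}\le J^{1/m}+M^C/\Lambda$, which implies the first inequality in (7.1). ∎

*Proof of the upper bound.* By Proposition 6.1, $J=J(Z^\varepsilon)$ and $\Theta$ are finite. For $t\in h\mathbb Z_+$, put

$$u(t)=\mathbf u(W(t)),\qquad U^\circ(t)=\mathcal C(W_0(t),u(t)).$$

Propositions 4.1 and 6.1, together with (5.1), give

$$[\![U-U^\circ]\!]\le M^C\sqrt h\,\Theta.\tag{7.2}$$

Thus (4.8) becomes

$$W(t+h)=\Psi(W(t),u(t))+\sqrt h\,G(t)+hE'(t),\qquad[\![E']\!]\le M^C\sqrt h\,\Theta.$$

By (5.3),

$$h\,\mathbb E|U^\circ(t)|_c^m+\mathbb E\,\psi\big(W(t+h)-hE'(t)\big)\le\mathbb E\,\psi(W(t))+h\varrho+\frac h\Lambda\big(1+\mathbb E\|W(t)\|^m\big).$$

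We remove $hE'(t)$ from the argument of $\psi$ using (5.2) and Hölder's inequality. Averaged over the review times, the resulting error is at most

$$M^C\Lambda^{2m-1}h^{3/2}\Theta^m\le hM^C\Theta^m/\Lambda.$$

The terms containing $\psi$ now telescope. Since $\psi$ is bounded below,

$$[\![\,|U^\circ|_c\,]\!]^m\le\varrho+M^C\Theta^m/\Lambda.$$

By (3.5), $\Theta^m\le M^C(1+J)$. With (7.2), this gives

$$J\le\varrho+M^C(1+J)/\Lambda.$$

For large $C_0$, the term containing $J$ on the right can be absorbed on the left. Since $\varrho\le M^C$, the second inequality in (7.1) follows. ∎

### 7.2. Proofs of the corollaries

*Proof of Corollary 3.1.* Let $M=e^D/\varepsilon$. By (3.2), $\kappa^{-2D}\le\omega_v(1)\le\kappa^{2D}$. By (2.2) and (2.3), the process $\sum_i\omega_i(1)\hat X_i$ has drift

$$\sum_i\omega_i(1)(\ell_i-\gamma_i\hat Q_i)+\kappa\sum_j\omega_j(1)\hat Y_j+\sum_{a=(i,j)\in\mathcal E_0}\big(\kappa\omega_j(1)-\mu_a\omega_i(1)\big)\hat Z_a.$$

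Suppose that $J(Z)<\infty$. Then $\int_0^t\mathbb E|X(s)|\,ds=O(t)$. For $s\le t$ we also have $\mathbb E|X(s)|\ge\mathbb E|X(t)|-(t-s)\sum_i\lambda_i$. Hence $\mathbb E|X(t)|=O(\sqrt t)$, and the drift above has long-run average zero.

The hypotheses of the corollary therefore imply $[\![U]\!]\le M^C(1+J(Z))$. So raising every weight to at least $\varepsilon'$ increases $J(Z)$ by at most $\varepsilon'M^C(1+J(Z))$.

Applying (7.1) and Proposition 5.1 with unit weights shows that $V\le M^C$. It remains to apply Theorem 3.1 to the raised weights, with $\varepsilon'=M^{-C}$ in place of $\varepsilon$ and $C$ large. ∎

*Proof of Corollary 3.2.* Since $|\mathcal S|\le3\nu^{-2}$, condition (3.5) holds with $\varepsilon=n^{-3\chi}/3$. Take $\Gamma=(2\kappa^2)^D$. Then $Me^D/\nu\le3n^{C\chi}$, and Theorem 3.1 applies when $\chi$ is small and $n$ is large. ∎

## 8. Necessity of Logarithmic Dimension

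In this section, constants are absolute and $[\![\cdot]\!]$ is formed with exponent $2$ and the Euclidean norm. A quantity is *negligible* if, for every $C$, it is smaller than $C^{-I}$ for all large $I$. The idea is that the sign constraints in (3.6) hardly matter, so the optimal control is close to an affine feedback that uses every direction.

*Proof of Theorem 3.2.*

*Step 1: a linear-quadratic problem.* Impose $Y=0$ and drop the constraint $Q\ge0$. The feedback $q=(e\cdot x)e_1$ makes the drift matrix triangular, with diagonal entries at most $-1$. A noiseless homogeneous path of zero cost has $q=0$ and decays. The problem is therefore stabilizable and detectable.

Standard linear-quadratic theory gives an affine stabilizing optimal feedback $q^*(x)$, an optimal cost $\varrho_0$, and a relative value function $\mathcal V(x)=x\cdot Px+2g\cdot x$. Moreover,

$$z\cdot Pz=\min\Big\{\int_0^\infty|q|_2^2\,dt:\ \dot x=-\mu x+q,\ \ e\cdot q=e\cdot x,\ \ x(0)=z\Big\}.\tag{8.1}$$

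Using the triangular feedback in (8.1) shows that $P_{ii}\le C$. The optimality condition is

$$2q^*(x)+\nabla\mathcal V(x)=2\pi(x)e,\tag{8.2}$$

with an affine multiplier $\pi$.

Let $X^*$ be the stationary Gaussian solution under $q^*$. Put $Q^*=q^*(X^*)$, $\pi^*=\pi(X^*)$ and $\xi=\nabla\mathcal V(X^*)$. Differentiating the HJB equation gives

$$d\xi=(\mu\xi-2\pi^*e)\,dt+2P\sigma\,dB.\tag{8.3}$$

Taking means in (8.2), (8.3) and the state equation, we get

$$\mathbb EQ_i^*=\frac{\gamma_i}{\mu_i}\,\mathbb E\pi^*,\qquad\sum_i\frac{\gamma_i}{\mu_i}\,\mathbb EQ_i^*=I2^I.$$

Thus $\mathbb E\pi^*$ and all $\mathbb EQ_i^*$ lie between $2^{I-1}$ and $2^{I+2}$. On the other hand,

$$\mathbb E|Q^*-\mathbb EQ^*|_2^2=\operatorname{tr}(\sigma^2P)\le C,\tag{8.4}$$

and the variances of $X_i^*$ and $\pi^*$ are at most $I^C$. Hence $(Q^*)^-$ and $(\pi^*)^-$ have negligible $L^2$ norms.

*Step 2: near-optimal controls are close to $Q^*$.* Given a control of finite cost, construct $X^*$ with the same Brownian motion and put $\Delta=X-X^*$. Then

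$$\dot\Delta=-\mu\Delta+Q-Q^*.\tag{8.5}$$

First consider the control $\mathcal C\big(e\cdot X,((Q^*)^+,0)\big)$. Under it, (8.5) is a stable triangular system forced only by $(Q^*)^-$. Its cost thus exceeds $\varrho_0$ by at most a negligible amount, and the same is true of $\varrho_*$.

For a general control of finite cost, (8.5) gives $\mathbb E|\xi(t)\cdot\Delta(t)|=O(\sqrt t)$. By (8.2), (8.3) and (8.5), the drift of $\xi\cdot\Delta$ is

$$2\pi^*Y-2Q^*\cdot(Q-Q^*).$$

Its long-run average is therefore zero. Expanding $|Q|_2^2$ around $Q^*$, and using $Y^2+2\pi^*Y\ge-((\pi^*)^-)^2$, we find that the cost is at least

$$\varrho_0+[\![Q-Q^*]\!]^2-\mathbb E((\pi^*)^-)^2.$$

It remains to prove that $\delta:=[\![Q-Q^*]\!]\ge C^{-I}$ for every control using at most $I-3$ statistics. We may assume that $\delta\le1$.

*Step 3: every direction matters.* Choose a Euclidean unit vector $z$ with $Hz=0$, $e\cdot z=0$ and $z_1=0$. Every path in (8.1) satisfies

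$$\sum_iz_ie^{-\mu_it}=e\cdot q(t)-\sum_i\int_0^te^{-\mu_i(t-s)}q_i(s)\,ds.$$

Hence $z\cdot Pz\ge(4I)^{-1}\big\|\sum_iz_ie^{-\mu_it}\big\|_{L^2(\mathbb R_+)}^2$.

By the Cauchy determinant formula, the distance in $L^2(\mathbb R_+)$ from $e^{-\mu_it}$ to the span of the other exponentials is

$$\frac1{\sqrt{2\mu_i}}\prod_{i'\ne i}\frac{|\mu_i-\mu_{i'}|}{\mu_i+\mu_{i'}}\ \ge\ \frac{(i-1)!\,(I-i)!}{\sqrt6\,(6I)^{I-1}}\ \ge\ C^{-I}.$$

Since some $|z_i|\ge I^{-1/2}$, we conclude that

$$z\cdot Pz\ge C^{-I}.\tag{8.6}$$

*Step 4: the control cannot follow this direction.* Because $z_1=0$, we have $z\cdot Q(t)=\varphi(HX([t]))$ for a Borel function $\varphi$. By (8.2), $z\cdot Q^*=-z\cdot(PX^*+g)$. Put

$$F(x)=\varphi(Hx)+z\cdot(Px+g).$$

Along every line parallel to $z$, this function is affine with slope $z\cdot Pz$.

Suppose that $h\le1$. Conditionally on $\mathcal F_{t-1}$, compare the law of $X(t)$ with the Gaussian law obtained by using the constant control $\mathbb EQ^*$ on $[t-1,t]$. The latter has covariance at least $(2I)^{-1}$ times the identity. It therefore gives the set $\{|F|\le\eta\}$ probability at most

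$$p_\eta=\frac{C\sqrt I\,\eta}{z\cdot Pz}.$$

By Girsanov's theorem, the expected relative entropy of the first law with respect to the second is at most

$$CI\,\mathbb E\int_{t-1}^t|Q-\mathbb EQ^*|_2^2\,ds.$$

By (8.4), its long-run average along the times $[t]$ is at most $CI$.

An event of reference probability at most $p_\eta<1$ has probability at most $(\text{relative entropy}+\log2)/\log(1/p_\eta)$. By (8.6), we can choose $\eta=C^{-I}$ so that the long-run average probability of $\{|F(X([t]))|\le\eta\}$ is at most $\frac12$. Thus

$$[\![F(X([\cdot]))]\!]\ge C^{-I}.$$

On the other hand,

$$F(X([t]))=z\cdot(Q-Q^*)(t)+z\cdot P\Delta([t])-z\cdot P\big(X^*(t)-X^*([t])\big).$$

By (8.5), the right side has seminorm at most $I^C(\delta+\sqrt h)$. Hence $\delta\ge C^{-I}$ whenever $h\le h_0:=C_2^{-I}$, for a sufficiently large constant $C_2$.

Finally, let $h>h_0$. For half of all times $t$, the variable $z\cdot Q(t)$ is $\mathcal F_{t-h_0/2}$-measurable. The drift matrix of $X^*$ has norm at most $I^C$. So the conditional variance of $z\cdot Q^*(t)$ given $\mathcal F_{t-h_0/2}$ is at least $h_0|Pz|_2^2/(CI)$. By (8.6), we again have $\delta\ge C^{-I}$. ∎

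## 9. Conclusion

The Halfin–Whitt scheduling problem has one state variable per class, but most of these variables have little effect on the optimal cost. A hierarchy of workloads captures the problem with exponentially small error. This yields near-optimal policies with running time guarantees, including for networks whose size grows with the number of servers.

The constants have not been optimized, and we make no claim about the practical speed of the grid algorithm. The policies may idle a server while a compatible job waits. For very deep trees with strongly heterogeneous rates, $\log\Gamma$ can be comparable to the number of classes, and our bound then gives no reduction. Other open questions are whether the running time can be made polynomial in $1/\varepsilon$, and whether the same collapse holds without abandonment or under the idleness and fairness constraints of [2].

## References

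[1] S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* 29:567–588, 1981.

[2] A. Arapostathis and G. Pang. Infinite horizon asymptotic average optimality for large-scale parallel server networks. *Stochastic Process. Appl.* 129:283–322, 2019. arXiv:1706.03931.

[3] J. M. Harrison and M. J. López. Heavy traffic resource pooling in parallel-server systems. *Queueing Syst.* 33:339–368, 1999.

[4] J. M. Harrison and A. Zeevi. Dynamic scheduling of a multiclass queue in the Halfin–Whitt heavy traffic regime. *Oper. Res.* 52:243–257, 2004.

[5] R. Atar, A. Mandelbaum and M. I. Reiman. Scheduling a multi class queue with many exponential servers: asymptotic optimality in heavy traffic. *Ann. Appl. Probab.* 14:1084–1134, 2004.

[6] R. Atar. A diffusion model of scheduling control in queueing systems with many servers. *Ann. Appl. Probab.* 15:820–852, 2005.

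[7] R. Atar. Scheduling control for queueing systems with many servers: asymptotic optimality in heavy traffic. *Ann. Appl. Probab.* 15:2606–2650, 2005.

[8] A. Arapostathis, A. Biswas and G. Pang. Ergodic control of multi-class $M/M/N+M$ queues in the Halfin–Whitt regime. *Ann. Appl. Probab.* 25:3511–3570, 2015.

[9] A. Arapostathis and G. Pang. Ergodic diffusion control of multiclass multi-pool networks in the Halfin–Whitt regime. *Ann. Appl. Probab.* 26:3110–3153, 2016.

[10] R. Atar, A. Mandelbaum and G. Shaikhet. Simplified control problems for multiclass many-server queueing systems. *Math. Oper. Res.* 34:795–812, 2009.

[11] I. Gurvich and W. Whitt. Queue-and-idleness-ratio controls in many-server service systems. *Math. Oper. Res.* 34:363–396, 2009.

[12] J. G. Dai and T. Tezcan. State space collapse in many-server diffusion limits of parallel server systems. *Math. Oper. Res.* 36:271–320, 2011.

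[13] B. Ata and E. Kaşıkaralar. Dynamic scheduling of a multiclass queue in the Halfin–Whitt regime: a computational approach for high-dimensional problems. *Management Sci.*, 2025. doi:10.1287/mnsc.2023.03921.

[14] B. Ata and E. Kaşıkaralar. Dynamic scheduling of a parallel-server queueing system: a computational method for high-dimensional problems. arXiv:2605.09799, 2026.

[15] G. Lan and A. Shapiro. Numerical methods for convex multistage stochastic optimization. arXiv:2303.15672, 2023.

[16] S. Cetin, Y. Chen and D. A. Goldberg. Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458, 2025.

[17] A. C. Antoulas. *Approximation of Large-Scale Dynamical Systems.* SIAM, 2005.

[18] A. L. Stolyar and E. Yudovina. Tightness of invariant distributions of a large-scale flexible service system under a priority discipline. *Stoch. Syst.* 2:381–408, 2012.

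[19] D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1:19–42, 1973.

[20] P. Brémaud. *Point Processes and Queues: Martingale Dynamics.* Springer, 1981.

[21] J. Komlós, P. Major and G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF. I, II. *Z. Wahrsch. Verw. Gebiete* 32:111–131, 1975; 34:33–58, 1976.

[22] A. Beck and M. Teboulle. Mirror descent and nonlinear projected subgradient methods for convex optimization. *Oper. Res. Lett.* 31:167–175, 2003.
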